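\documentclass[leqno, a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}
\newcommand\kb{{\bar{k}}}

\newcommand\red{{\rm red}}
\newcommand\tors{{\rm tors}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Fr{{\rm Fr}}
\newcommand\Gal{{\rm Gal}}
\newcommand\Spec{{\rm Spec}}

\DeclareMathOperator*{\av}{av}

\title{On lifting finite quotients of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}



\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Brion's theorem that each finite quotient
of an algebraic group over a field is the image of a finite subgroup.
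The proof rests on averaging modulo torsion.
\end{abstract}

\section{Introduction}
\label{sec:int}

Let $G$ be an algebraic group over a field $k$. By this we mean
a $k$-group scheme of finite type, which need not be smooth, affine
or connected. A normal subgroup $N$ gives rise to an exact sequence
\begin{equation}\label{eqn:ext}
1 \longrightarrow N \longrightarrow G
\stackrel{f}{\longrightarrow} Q \longrightarrow 1.
\end{equation}
Even for finite $Q$, there may be no subgroup of $G$ that $f$ maps
isomorphically onto $Q$. The purpose of this note is to give a simple
proof of the following substitute, due to Brion
\cite[Thm.~1.1]{Brion}:

\begin{theorem}\label{thm:main}
Let $k$ be any field, and assume that the group scheme $Q = G/N$ in
(\ref{eqn:ext}) is finite. Then $G = N \cdot F$ for some finite
subgroup $F \subset G$.
\end{theorem}

The equality $G = N \cdot F$ means that the multiplication map
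$N \rtimes F \to G$ is faithfully flat, so that it identifies $G$ with
the quotient of $N \rtimes F$ by a copy of $N \cap F$.

For smooth groups over perfect fields, the theorem was stated by Borel
and Serre, with a proof for $k$ algebraically closed of characteristic
$0$ (see \cite[Lem.~5.11 and footnote on p.~152]{Borel-Serre}).
Platonov proved it for smooth linear groups over perfect fields
(see \cite[Lem.~4.14]{Platonov}). Lucchini Arteche treats all smooth
groups over perfect fields by means of nonabelian $2$-cohomology and
Chevalley's structure theorem, and obtains bounds on the order of $F$
in the linear case (see \cite{Lucchini}).

Brion's proof of the general statement makes $G$ smooth, then makes
its neutral component $G^0$ nilpotent, then commutative, and finally
a torus, an abelian variety or a unipotent group. The last step relies
on Totaro's structure theorem for pseudo-abelian varieties. The class
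of the extension is then shown to be torsion by using Hochschild and
\'etale cohomology. This suffices when the power maps of $G^0$ are
isogenies. Unipotent groups in positive characteristic need a second
argument, with a composition series and an \'etale isogeny onto
a vector group.

Our starting point is that for \emph{every} commutative algebraic group
$A$, in any characteristic, the quotient of $A(\kb)$ by its torsion
subgroup is a $\bQ$-vector space. This is immediate from the descending
chain condition. An extension of a finite group by such a vector space
can be split by averaging, compatibly with the Galois action. As
nothing else is required of $A$, one induction on the dimension
replaces the above chain of reductions. We use no structure theory of
commutative groups, no form of Chevalley's structure theorem, no
abelian varieties and no cohomology. Beyond generalities on group
schemes, we need only the textbook facts on centers and on maximal tori
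of affine groups stated as (A) and (B) in Section~\ref{sec:reductions}.
On the other hand, we obtain no bound on the order of $F$.

Several ingredients are borrowed. Passing to the normalizer of
a maximal torus is a standard step in the earlier proofs, and pulling
back by the Frobenius morphism is also Brion's way of handling
nonsmooth groups (see \cite[Sec.~2]{Brion}). The alternative
``affine, or with center of positive dimension'' comes from
Rosenlicht's proof of Chevalley's theorem (see \cite{Milne}). The
averaging is a form of the classical proof of the Schur--Zassenhaus
theorem for a commutative kernel. For commutative $G$, Rosengarten
reduces to a perfect field and generates a finite subgroup by Galois
orbits of torsion points (see \cite[Lem.~2.1.1]{Rosengarten});
a similar finiteness argument serves for vector groups in
\cite[Sec.~3]{Brion}. Our contribution is to combine these ideas in the
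uniform Lemma~\ref{lem:commutative}, and to base the whole proof on it.

The plan is the following. Section~\ref{sec:reductions} reduces
Theorem~\ref{thm:main} to a statement on geometric points
(Proposition~\ref{prop:points}), and provides the commutative subgroup
needed for the induction. Section~\ref{sec:averaging} contains the
averaging argument and the induction.

\section{Proof of Theorem \ref{thm:main}: two reductions}
\label{sec:reductions}

We begin with notation. Let $\kb$ be an algebraic closure of $k$, let
$k_s \subset \kb$ be the separable closure, and set
$\Gamma := \Aut(\kb/k) = \Gal(k_s/k)$. A \emph{$\Gamma$-group} will be
an abstract group on which $\Gamma$ acts by automorphisms,
\emph{with finite orbits}. For example, $G(\kb)$ is a $\Gamma$-group
for any algebraic group $G$. Subgroups of algebraic groups are closed
$k$-subgroup schemes, and $N_G(A)$ is the normalizer of a subgroup
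$A$ of $G$.

We freely use the basic properties of quotients, neutral components
and normalizers, for which we refer to \cite[VIA, VIB]{SGA3}. In
particular, a homomorphism of algebraic groups is faithfully flat onto
a subgroup of its target, called its image; the reduced subscheme
$G_{\red}$ is a smooth subgroup if $k$ is perfect; and all algebraic
groups are smooth in characteristic $0$. By Galois descent, each finite
$\Gamma$-stable subgroup of $G(k_s)$ is the group of $k_s$-points
of a finite \'etale subgroup of $G$.

Our first reduction is to the following statement, which will be
proved in Section~\ref{sec:averaging}:

\begin{proposition}\label{prop:points}
For any algebraic group $G$, there is a finite $\Gamma$-stable
subgroup $\Phi \subset G(\kb)$ such that $G(\kb) = G^0(\kb) \, \Phi$.
\end{proposition}

\begin{lemma}\label{lem:points}
Proposition \ref{prop:points} implies Theorem \ref{thm:main}.
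\end{lemma}

\begin{proof}
As $Q$ is finite, $Q^0(\kb)$ is trivial, and so $f(\Phi) = Q(\kb)$.
It is enough to find a finite subgroup $F \subset G$ such that
\begin{equation}\label{eqn:goal}
\Phi \subset F(\kb) \quad \text{and} \quad Q^0 \subset f(F).
\end{equation}
Indeed, $Q_{\kb}$ is the disjoint union of the translates of
$Q^0_{\kb}$ by $Q(\kb)$, so that (\ref{eqn:goal}) gives $f(F) = Q$.
Then $F \to Q$ is faithfully flat. Hence so is its base change
$G \times_Q F \to G$, which is identified with the multiplication map
$N \rtimes F \to G$.

In characteristic $0$, the group $Q^0$ is trivial and we obtain $F$
from $\Phi$ by Galois descent.

In characteristic $p > 0$, we use the iterated relative Frobenius
homomorphism $\Fr^n : G \to G^{(p^n)}$. In affine charts defined over
$k$, it raises the coordinates to the power $p^n$. Thus, it is a finite
morphism with kernel $G_n = \Spec(R/I_n)$, where $(R,\fm)$ is the local
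ring of $G$ at the neutral element, and $I_n$ is the ideal generated by
the $p^n$th powers of the elements of $\fm$. For all large $n$, we have
\[ \Fr^n(\Phi) \subset G^{(p^n)}(k_s)
\quad \text{and} \quad f(G_n) = Q^0. \]
The inclusion holds because $\Phi$ is finite and $\kb/k_s$ is purely
inseparable. For the equality, note that $f^* : \cO(Q^0) \to R$ is
a flat local homomorphism, and hence is injective. The ideals $I_n$
decrease, and $\bigcap_n I_n = 0$ by Krull's intersection theorem.
Since $\cO(Q^0)$ is finite-dimensional, it therefore injects into
$R/I_n$ for large $n$. This says that $f(G_n) = Q^0$.

Fix such an $n$. The finite $\Gamma$-stable group $\Fr^n(\Phi)$
descends to a finite \'etale subgroup of $G^{(p^n)}$. Let $F$ be the
scheme-theoretic preimage of that subgroup under $\Fr^n$. Then $F$ is
a finite subgroup of $G$, with $\Phi \subset F(\kb)$ and
$G_n \subset F$. So (\ref{eqn:goal}) holds.
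\end{proof}

The second reduction will allow us to lower the dimension. It uses two
classical facts on a smooth connected algebraic group $L$ over
a perfect field $k$:

\smallskip

\noindent
(A) If the center of $L$ is finite, then $L$ is affine. Indeed, the
center is the kernel of a linear representation, namely the action by
conjugation on $\cO_{L,e}/\fm_e^n$ for large $n$ (see
\cite[Thm.~13]{Rosenlicht} or \cite[Sec.~2]{Milne}).

\smallskip

\noindent
(B) If $L$ is affine, then it contains a $k$-torus $T$ such that
$T_{\kb}$ is a maximal torus of $L_{\kb}$. All maximal tori of
$L_{\kb}$ are conjugate under $L(\kb)$, and if they are trivial, then
$L$ is nilpotent (see \cite[18.2, 11.3, 11.5]{Borel}).

\begin{lemma}\label{lem:normalizer}
Let $G$ be a smooth algebraic group of positive dimension over
a perfect field. Then $G^0$ contains a commutative subgroup $A$ of
positive dimension such that $G(\kb) = G^0(\kb) \, N_G(A)(\kb)$.
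\end{lemma}

\begin{proof}
The center of $G^0$ is normal in $G$. If it has positive dimension, we
take it for $A$.

Otherwise, $G^0$ is affine by (A). It is not nilpotent, for then the
last nontrivial term of its descending central series would be smooth,
connected and central. So the torus $T \subset G^0$ given by (B) is
nontrivial, and we take $A = T$. For each $g \in G(\kb)$, there exists
$h \in G^0(\kb)$ with $g T_{\kb} g^{-1} = h T_{\kb} h^{-1}$, that is,
$h^{-1} g \in N_G(T)(\kb)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: averaging modulo torsion}
\label{sec:averaging}

All groups in this section are written multiplicatively. A commutative
group is \emph{uniquely divisible} if each element $v$ has a unique
$n$th root $v^{1/n}$ for every $n \geq 1$; in other words, if it is
a $\bQ$-vector space.

\begin{lemma}\label{lem:average}
Let $1 \to V \to E \to P \to 1$ be an exact sequence of
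$\Gamma$-groups, where $P$ is finite and $V$ is commutative and
uniquely divisible. Then $E \to P$ has a section which is
a $\Gamma$-equivariant homomorphism.
\end{lemma}

\begin{proof}
Let $(x_i)_{i \in I}$ be a nonempty finite family in a coset $Vx$.
Write $x_i = v_i x$, and define the average of the family by
\[ \av_{i \in I} x_i :=
\Bigl( \prod_{i \in I} v_i \Bigr)^{1/|I|} x \ \in \ Vx. \]
This does not depend on the representative $x$ of the coset. Hence
averaging commutes with the action of $\Gamma$. If $y_i = w_i y$ is
a family in $Vy$ with the same index set, then
$x_i y_i = v_i \, (x w_i x^{-1}) \, xy$. Since conjugation by $x$ is an
automorphism of $V$, we get
\begin{equation}\label{eqn:product}
\Bigl( \av_{i \in I} x_i \Bigr) \Bigl( \av_{i \in I} y_i \Bigr)
= \av_{i \in I} \, x_i y_i.
\end{equation}

As $P$ and all $\Gamma$-orbits are finite, some finite $\Gamma$-stable
subset of $E$ maps onto $P$. For $q \in P$, let $s(q)$ be the average
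of the elements of this subset that lie over $q$. Then $s : P \to E$
is a $\Gamma$-equivariant set-theoretic section. So is the map $t$
defined by
\[ t(q) := \av_{z \in P} \, s(qz) \, s(z)^{-1}. \]
Given $q, r \in P$, replace the index $z$ with $rz$ in the formula for
$t(q)$. Then (\ref{eqn:product}) yields
\[ t(q) \, t(r)
= \av_{z \in P} \, s(qrz) \, s(rz)^{-1} \, s(rz) \, s(z)^{-1}
= t(qr). \qedhere \]
\end{proof}

\begin{lemma}\label{lem:commutative}
Let $A$ be a commutative algebraic group, and $E$ a $\Gamma$-group
containing $A(\kb)$ as a $\Gamma$-stable normal subgroup of finite
index. Then $E = A(\kb) \, \Phi$ for some finite $\Gamma$-stable
subgroup $\Phi \subset E$.
\end{lemma}

\begin{proof}
Set $M := A(\kb)$. Its torsion subgroup $M_{\tors}$ is $\Gamma$-stable
and normal in $E$, and $V := M/M_{\tors}$ is torsion-free. Let
$n \geq 1$. The images of the endomorphisms $x \mapsto x^{n^i}$ of $A$
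form a descending chain of closed subgroups, which must stabilize.
So for large $i$ and any $x \in M$, there exists $y \in M$ such that
$x^{n^i} = y^{n^{i+1}}$. Then $x y^{-n} \in M_{\tors}$. This shows that
$V$ is uniquely divisible.

By Lemma \ref{lem:average}, the group $E/M_{\tors}$ has a finite
$\Gamma$-stable subgroup $C$ which maps onto $E/M$. Lift each element
of $C$ to $E$, and let $\Phi$ be the subgroup generated by the
$\Gamma$-orbits of these lifts. Then $\Phi$ is finitely generated and
$\Gamma$-stable. Its image in $E/M_{\tors}$ is $C$, so that
$E = M \Phi$. The subgroup $\Phi \cap M_{\tors}$ has finite index in
$\Phi$, and hence is finitely generated. Being commutative and torsion,
it is finite. Therefore $\Phi$ is finite.
\end{proof}

\medskip

\noindent
{\sc End of the proof of Theorem \ref{thm:main}}.

By Lemma \ref{lem:points}, it remains to prove Proposition
\ref{prop:points}. We use induction on $\dim(G)$. In dimension $0$,
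take $\Phi = G(\kb)$.

Let $\dim(G) > 0$. Replacing $k$ with its perfect closure in $\kb$, and
then $G$ with $G_{\red}$, changes neither $\Gamma$, nor the
$\Gamma$-groups $G(\kb)$ and $G^0(\kb)$, nor the dimension. So we may
take $k$ perfect and $G$ smooth. Choose $A$ as in Lemma
\ref{lem:normalizer}, and set $H := N_G(A)$.

Since $\dim(H/A) < \dim(G)$, there is a finite $\Gamma$-stable subgroup
$\Psi$ of $(H/A)(\kb) = H(\kb)/A(\kb)$ such that
$(H/A)(\kb) = (H/A)^0(\kb) \, \Psi$. Let $E$ be the preimage of $\Psi$
in $H(\kb)$. As $H^0$ maps onto $(H/A)^0$, we have
$H(\kb) = H^0(\kb) \, E$. By Lemma \ref{lem:commutative},
$E = A(\kb) \, \Phi$ for a finite $\Gamma$-stable subgroup $\Phi$.
Both $H^0$ and $A$ lie in $G^0$, and hence
\[ G(\kb) = G^0(\kb) \, H(\kb)
= G^0(\kb) \, H^0(\kb) \, A(\kb) \, \Phi = G^0(\kb) \, \Phi. \]
This proves Proposition \ref{prop:points} and Theorem \ref{thm:main}.
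\qed

\begin{remark}\label{rem:etale}
Suppose that $k$ is perfect and $Q$ is \'etale. Then $\Phi$ itself
descends to a subgroup $F$ satisfying (\ref{eqn:goal}). Thus, we also
recover the fact that $F$ can be taken \'etale in this case. Brion shows
that this is false over every imperfect field (see
\cite[Sec.~3]{Brion}).
\end{remark}

\begin{remark}\label{rem:uniform}
The two extreme cases of Lemma \ref{lem:commutative} both occur for
$A = \bG_a$. In characteristic $0$, there is no torsion, and averaging
splits the extension. In characteristic $p$, the group $V$ is trivial,
and only the finiteness argument is needed. It matters that we take
points over $\kb$ and not over $k_s$: if $k$ is imperfect, then
$\bG_m(k_s)$ modulo torsion is not $p$-divisible. The Frobenius morphism
in Lemma~\ref{lem:points} removes the resulting inseparability and, at
the same time, accounts for the infinitesimal part of $Q$.
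\end{remark}

\end{document}
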